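\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Universality at the Ma\~n\'e critical value]{Stable universality of minimizing measures at the Ma\~n\'e critical value of the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the generic properties of Aubry--Mather theory break down on the universal cover. In every dimension at least four we construct a closed manifold on which each computable invariant measure of the two-shift describes all the minimizing measures with zero homotopy of a whole $C^0$-open set of Tonelli Hamiltonians. In particular, these measures can stably have positive entropy, give no mass to periodic orbits, and have a continuum of ergodic components. We also answer two questions of Paternain and Sorrentino: minimizing measures with zero homotopy always lie in the critical energy level, and the Peierls barrier of the universal cover can be infinite, even on an open set of Hamiltonians.
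\end{abstract}

\maketitle

\section{Introduction}

Consider a Tonelli Hamiltonian $H:T^*M\to\R$ over a closed connected manifold, with Lagrangian $L$ and energy $E=L_v\cdot v-L$. Mather's measures \cite{Mat} are the invariant probabilities of least average action. For a particular system they can be very complicated, but for a typical one they are not. After a generic potential is added, there is a single minimizing measure and it is ergodic (Ma\~n\'e \cite{Man}), and each cohomology class has only finitely many ergodic minimizing measures (Bernard and Contreras \cite{BC}). Ma\~n\'e conjectured that the generic minimizing measure is periodic. In the $C^2$ topology, a proof has recently been given by Du, Su and Thieullen \cite{DST}.

The purpose of this article is to show that none of this survives when the action is minimized on the universal cover.

\subsection{Minimizing measures with zero homotopy}

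Write $A_{L+k}(\gamma)=\int (L(\gamma,\dot\gamma)+k)\,dt$. The \emph{Ma\~n\'e critical value of the universal cover} $\widetilde M$ is
$$
c_u(H)=\inf\{k:\ A_{L+k}(\gamma)\geq0\ \text{ for all contractible loops }\gamma\}.
$$
It satisfies $c_u(H)\geq e_0:=\max_xE(x,0)$, and it is the basic threshold for the periodic orbits and the symplectic topology of the energy levels \cite{C06,CFP}.

Paternain and Sorrentino \cite{PS} studied the minimizing objects attached to this value. A loop $\gamma$ defines a probability $\mu_\gamma$ on $TM$, uniformly distributed along $(\gamma,\dot\gamma)$. A probability has \emph{zero homotopy} if it is a limit of measures $\mu_\gamma$ with $\gamma$ contractible, the test functions being the continuous functions of at most linear growth. It is \emph{minimizing} if in addition $\int L\,d\mu=-c_u(H)$. Such measures always exist. The \emph{Peierls barrier} $h_{\widetilde H}(x,y)$ is the lower limit, as $T\to\infty$, of the least $(L+c_u)$-action of a curve in $\widetilde M$ going from $x$ to $y$ in time $T$.

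If $\pi_1(M)$ is amenable, $c_u$ is the minimum of Mather's $\alpha$-function \cite{FM,PP}, and the measures just defined are Mather measures. For other groups much less is known. In a homogeneous example computed in \cite[Section 6]{PS}, they come from horocycle flows. One might expect such behaviour to be caused by symmetry and to disappear after a perturbation, as it does in the compact theory.

\subsection{Main results}

A \emph{track} in $M$ consists of an embedded wedge $R$ of two oriented circles $a,b$, a compact regular neighbourhood $V$ of $R$, and a Lipschitz retraction $\pi:V\to R$. Given a curve $\gamma$ in $V$, lift $\pi\circ\gamma$ to the tree $\widetilde R$. Whenever the lift reaches a vertex different from the last one visited, we say that $\gamma$ \emph{reads} the label $a^{\pm1}$ or $b^{\pm1}$ of the edge between the two.

Let $\nu$ be a shift-invariant probability on $\{a,b\}^\Z$. An invariant probability $\mu$ on an energy level is \emph{coded by $\nu$} if:
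\begin{itemize}
\item $\mu$-almost every orbit stays in $V$ and reads a bi-infinite word in the letters $a,b$, with no inverses;
\item the itinerary map $\iota:Z\to\{a,b\}^\Z$ sends $\mu_Z$ to a positive multiple of $\nu$. Here $Z$ is the Borel cross-section of the points at which a letter is read, and $\mu_Z$ is the finite measure on $Z$ whose suspension is $\mu$.
\end{itemize}
Thus $\nu$ is a factor of the return map, and it gives the statistics of the path followed by the orbits in $M$. We call $\nu$ \emph{computable} if an algorithm approximates the mass $\nu[u]$ of any cylinder to any given precision.

\medskip
\noindent{\bf Theorem A.} {\it In every dimension at least four there is a closed manifold $M$ with the following property. For every computable shift-invariant probability $\nu$ there are a track in $M$, a smooth magnetic Hamiltonian $H_0=\frac12|p+\theta|^2$ and $\delta>0$ such that, if $H$ is any Tonelli Hamiltonian with
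$$|H-H_0|<\delta\quad\text{on }\{H_0\leq1\},$$
then every minimizing measure of $H$ with zero homotopy is invariant and coded by $\nu$.}
\medskip

No derivative of $H-H_0$ is assumed to be small, and $\nu$ need not be ergodic. Some restriction to a countable class of measures is unavoidable: for a given track, different measures require disjoint open sets in a separable space.

\medskip
\noindent{\bf Corollary B.} {\it On this manifold there is a non-empty $C^0$-open set of Tonelli Hamiltonians for which:
\begin{enumerate}
\item every minimizing measure with zero homotopy has positive entropy and gives no mass to the set of periodic orbits;
\item the Peierls barrier $h_{\widetilde H}$ is identically $+\infty$.
\end{enumerate}
There is another such set for which (1) holds and the ergodic decomposition of each of these measures has no atoms.}
\medskip

Hence the analogues on the universal cover of Ma\~n\'e's conjecture, of generic ergodicity and of generic finiteness are false in every $C^r$ topology. Item (2) answers Question II of \cite{PS}; the earlier examples with infinite barrier \cite{C01} are not lifts from closed manifolds. Question III of \cite{PS} is answered by Proposition \ref{energy} below. We make no claim about Ma\~n\'e's conjecture on $M$ itself.

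The mechanism is the following. The Hamiltonian makes it almost free to follow the track forwards, and expensive to do anything else. The fundamental group is designed so that a long forward path can be cheaply completed to a contractible loop only if its statistics are close to $\nu$. The cost of the completion controls the deviation from $\nu$ \emph{linearly}, in a norm that also controls what a $C^0$-small perturbation can gain. We construct the group in Section \ref{group} and the Hamiltonian in Section \ref{ham}. Corollary B is proved in Section \ref{examples}.

The closest earlier results that we know of belong to ergodic optimization. Stably non-periodic optimizers were found by Huang, Jenkinson, Xu and Zhang \cite{HJXZ1,HJXZ2} on special subshifts, and by Jiang, Li and Sun \cite{JLS} for potentials of low regularity. The idea of feeding computation into a variational problem through $\pi_1$ is due to Nabutovsky \cite{Nab}. Our group is in the tradition of Higman's embedding theorem \cite{Hig}. The simulation of a machine by affine maps of exponents follows Aanderaa and Cohen \cite{AC}, and our quasimorphisms are modelled on those of Brooks \cite{Brk} and Rolli \cite{Rol}. The group is made for the purpose, which leaves the following open.

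\medskip
\noindent{\bf Question}: Can minimizing measures with zero homotopy be stably non-periodic in dimension two or three?

\section{Energy and invariance}

In this section $H$ is an arbitrary Tonelli Hamiltonian and $c=c_u(H)$. For $k\geq e_0$ put
$$F_k(x,v)=\max\{p\cdot v:\ H(x,p)\leq k\}.$$
By Fenchel's inequality, $L+k\geq F_k$, with equality exactly on $\{E=k\}$. The function $F_k$ is positively homogeneous in $v$, so $\int_\gamma F_k$ does not depend on the parametrization of $\gamma$. If $k>e_0$, then $F_k$ is continuous, and every non-constant loop can be reparametrized to have energy $k$. Therefore, for $k>e_0$,
\begin{equation}\label{crit}
k\geq c\quad\Longleftrightarrow\quad\int_\gamma F_k\geq0\ \text{ for all contractible loops }\gamma.
\end{equation}

\begin{Prop}\label{energy}
Every minimizing measure $\mu$ with zero homotopy is supported in $\Sigma=\{E=c\}$.
\end{Prop}

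\begin{proof}
For $k>c$ the function $F_k$ is a test function, so \eqref{crit} gives $\int F_k\,d\mu\geq0$. Letting $k$ decrease to $c$, we obtain $\int F_c\,d\mu\geq0=\int(L+c)\,d\mu$. Hence $L+c=F_c$ almost everywhere.
\end{proof}

Let $\Phi(x,y)$ be the infimum of the $(L+c)$-action of the curves from $x$ to $y$ in $\widetilde M$. It is a Lipschitz function. A curve in $M$ is \emph{semistatic} if every arc of its lift realizes $\Phi$.

\begin{Prop}\label{paths}
Suppose that $c>e_0$, and let $\mu$ be minimizing with zero homotopy. Then $\mu$ is invariant and almost every orbit is semistatic. Moreover, there are contractible loops $\gamma_j$ of energy $c$ and period $T_j\to\infty$ such that $\int_{\gamma_j}F_c=o(T_j)$ and the following holds. The law $\mathbb P_j$ of the curve $\gamma_j(s+\cdot)$, with $s$ uniform in $[0,T_j]$, converges weakly on $C(\R,M)$ to the law $\mathbb P$ of the orbit whose initial condition is distributed according to $\mu$.
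\end{Prop}

\begin{proof}
Take contractible loops whose measures converge to $\mu$, and reparametrize them to have energy $c$. Call the new loops $\gamma_j$. Let $\varrho$ be the positively homogeneous function equal to $1$ on $\Sigma$. The ratio of the new period to the old one tends to $\int\varrho\,d\mu=1$, and the integrals of homogeneous functions along the loops are unchanged. Thus $\mu_{\gamma_j}\to\mu$ and $A_{L+c}(\gamma_j)=\int_{\gamma_j}F_c=o(T_j)$. By iterating the loops we arrange that $T_j\to\infty$. They are equi-Lipschitz, so along a subsequence $\mathbb P_j$ converges to a translation-invariant law $\mathbb P$.

For a curve $\sigma$ with lift $\tilde\sigma$, let
$$X_\tau(\sigma)=A_{L+c}(\sigma|_{[0,\tau]})-\Phi(\tilde\sigma(0),\tilde\sigma(\tau))\geq0.$$
Replace $\lfloor T_j/\tau\rfloor$ consecutive arcs of $\gamma_j$, each of duration $\tau$, by homotopic arcs that almost realize $\Phi$. The resulting loop is contractible, so its action is non-negative. Averaging over the starting time gives
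$$\lfloor T_j/\tau\rfloor\int X_\tau\,d\mathbb P_j\leq A_{L+c}(\gamma_j)=o(T_j).$$
Since $X_\tau$ is lower semicontinuous, $\mathbb P$-almost every curve is semistatic, and in particular an orbit.

By Skorokhod's theorem, along a further subsequence, we may realize these laws by random curves such that almost surely $\sigma_j\to\sigma$ and $X_1(\sigma_j)\to0$. The actions on $[0,1]$ then converge, and strict convexity gives $\dot\sigma_j\to\dot\sigma$ in $L^2[0,1]$. It follows that the law of $(\sigma(0),\dot\sigma(0))$ is $\lim\mu_{\gamma_j}=\mu$. It is invariant because $\mathbb P$ is.
\end{proof}

\section{Groups that force a measure}\label{group}

In this section we construct the fundamental group of $M$. A \emph{positive word} is a word in $a,b$ without inverses, possibly empty. A real function $d$ on positive words, vanishing on the empty word, is \emph{almost additive} if
$$\|d\|:=\max\Big\{|d(a)|,\ |d(b)|,\ \sup_{u,v}|d(uv)-d(u)-d(v)|\Big\}<\infty.$$
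Then $|d(u)|\leq2\|d\||u|$. The averages $\bar d_s=\sum_{|u|=s}\nu[u]d(u)$ are additive in $s$ up to $\|d\|$. Hence $\nu(d):=\lim\bar d_s/s$ exists, and
\begin{equation}\label{mean}
|\bar d_s-s\,\nu(d)|\leq\|d\|.
\end{equation}

Let $G$ be a group with a finite symmetric generating set $S$, and let $a,b\in G$. A \emph{relation} is an identity in $G$ of the form
$$u_0s_1u_1\cdots s_mu_m=1,\qquad s_i\in S,\quad u_i\text{ positive words}.$$
Its \emph{cost} is $m$ and its \emph{length} is $n=\sum|u_i|$.

\begin{Def}
The pair $(a,b)$ \emph{forces} $\nu$ if:
\begin{enumerate}
\item[(F1)] there are relations with $(m+1)/n$ arbitrarily small;
\item[(F2)] there is $C_0$ such that, for every relation and every almost additive $d$,
$$\Big|\sum_i d(u_i)-n\,\nu(d)\Big|\leq C_0\|d\|(m+1).$$
\end{enumerate}
\end{Def}

This does not depend on the choice of $S$.

\begin{Prop}\label{force}
There is a finitely presented group $G$ in which every computable shift-invariant probability is forced by some pair.
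\end{Prop}

We first describe a rewriting system that produces long words with the right statistics from a few symbols. We then turn its rules into conjugations in $G$, which gives (F1). Property (F2) comes from a quantity that the rules conserve.

\subsection{The rules}

\begin{Lem}\label{words}
If $\nu$ is computable, there is an algorithm which, given $J$, outputs a positive word $u$ such that $|u|\geq2^J$ is a power of $2$, and $|d(u)|\leq2^{-J}|u|$ whenever $\|d\|\leq1$ and $\nu(d)=0$.
\end{Lem}

\begin{proof}
Let $s=2^{J+2}$. Compute non-negative integers $k_v$, indexed by the words of length $s$, whose sum is a power $2^t$ and which satisfy $\sum_v|2^{-t}k_v-\nu[v]|\leq1/s$. Let $u$ be a concatenation of $k_v$ copies of each $v$. By \eqref{mean},
$|d(u)|\leq2^t+|\sum k_vd(v)|\leq4\cdot2^t=2^{-J}|u|$.
\end{proof}

Number all algorithms by the integers $e\geq2$. Over the alphabet $\cA=\{c_0,c_1,c_2,c_3\}$ define the codewords of length $2^e$
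$$a_e=c_2\,c_0^{2^e-2}\,c_3,\qquad b_e=c_2\,c_1^{2^e-2}\,c_3.$$
A \emph{symbol} is a formal expression $O$, $A(e,l,j)$, $B(e,l,I)$ or $C(e,l,j)$, where $l\geq1$, $j\geq0$ and $I$ is a finite interval of integers. Fix an effective numbering $t\mapsto\#t\geq1$ of the symbols.

Given $e$ and $l$, let $J$ be the least integer such that
\begin{equation}\label{J}
2^J\geq l\,2^{\#t}\qquad\text{for }t=O,\ A(e,l,0),\ C(e,l,0).
\end{equation}
Suppose that algorithm $e$, on input $J$, outputs a positive word whose length is a power of $2$ and is at least $2^J$. Substituting $a_e,b_e$ for $a,b$ gives a word $w=w_{e,l}$ over $\cA$, of some length $2^k$ with $k\geq J$. Let $w^{(j)}$ be $w$ with its first $j$ letters removed, and let $w_j$ be the first letter of $w^{(j)}$. We drop $e,l$ from the notation, and agree that $A_{2^k}$ means $O$ and that $C_J$ means $B_{[0,2^k)}$. To such a pair $(e,l)$ we attach the \emph{rules}
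\begin{align*}
(C_j,O)&\to(C_{j+1},C_{j+1}),&&0\leq j<J,\\
(B_I,B_I)&\to(B_{I'},B_{I''}),&&I\subset[0,2^k)\text{ dyadic, }|I|\geq2,\text{ with halves }I',I'',\\
(A_j,B_{[j,j+1)})&\to(w_jA_{j+1},O),&&0\leq j<2^k.
\end{align*}

Every rule has the form $(t_1,t_2)\to(c\,t_3,t_4)$, with \emph{output} $c\in\cA\cup\{1\}$. For each $c$, the rules with output $c$, taken over all $(e,l)$, form a non-empty recursively enumerable set. List them by recursive functions $t_1^c(h),\dots,t_4^c(h)$ of $h\geq0$.

Every recursive function is computed by a counter machine that starts and ends with all counters but the first empty. The counters can be stored as exponents of primes in a single integer $N$ \cite[Chapter 14]{Min}. Each instruction then multiplies $N$ by a prime, or tests divisibility by a prime and divides if possible. We take one such program for each function $\#t_i^c$. It starts in a state $\tau_i^c$, and different programs share only the halting state $*$. We obtain a deterministic machine on pairs (state, integer) whose steps are given by finitely many formulas
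\begin{equation}\label{step}
(\tau,pN+i)\longrightarrow(\tau',p'N+i'),\qquad N\in\Z,
\end{equation}
with $p,p'\geq1$.

Call an integer \emph{admissible} if it equals $2^hN'$, where $N'$ is coprime to $6$ and to all the primes used. Each program begins with divisibility tests that send non-admissible inputs into an infinite loop. Started at $(\tau_i^c,2^hN')$ with an admissible input, the machine halts at $(*,2^{\#t_i^c(h)}N')$.

\subsection{The group}

Let $\cA'$ be a primed copy of $\cA$. Consider a graph with two vertices $o,o'$. It has a loop at $o$ for each letter of $\cA\cup\cA'$, an edge $\tau$ from $o$ to $o'$ for each state, a loop $x$ at $o'$, and an edge $r$ from $o'$ to $o$. Its fundamental group $P$ at $o$ is free, with basis the letters, the elements $\tau r$, and $r^{-1}xr$. The visits to $o$ split a reduced loop into \emph{blocks}. The blocks $\tau x^Nr$ are called \emph{tokens}. A symbol $t$ is represented by the token $\langle t\rangle=*\,x^{2^{\#t}}r$.

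Let $P_1$ be defined like $P$, with a single edge $z$ in place of the states. Let $P_0\subset P_1$ be obtained by omitting $\cA'$. For $c\in\cA\cup\cA'\cup\{1\}$, let $f[c\tau,p,i]:P_1\to P$ be the homomorphism induced by
$$z\mapsto c\,\tau x^i,\qquad x\mapsto x^p,$$
the other edges being fixed. Write $f[c\tau]=f[c\tau,1,0]$. Let $f'[\tau]:P_0\to P$ be defined like $f[\tau]$, except that it also primes all letters.

The blocks of $P_1$ other than letters are, up to inversion, $zx^Nr$, $zx^Nz^{-1}$ and $r^{-1}x^Nr$. Their images are
\begin{equation}\label{blocks}
c\,(\tau x^{pN+i}r),\qquad c\,(\tau x^{pN}\tau^{-1})\,c^{-1},\qquad r^{-1}x^{pN}r.
\end{equation}
When the image of a reduced loop is reduced, only letters can cancel. Indeed, a non-trivial word lying between $z^{-1}$ and $z$ is conjugated by $c$, and one lying between $r$ and $r^{-1}$ receives no new letters. In particular all these homomorphisms are injective.

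A \emph{gate} is one of the following finitely many pairs $(\alpha,\beta)$ of injective homomorphisms into $P\times P$, where $1$ denotes the trivial homomorphism:
\begin{enumerate}
\item[(G1)] on $P_1$, $\alpha=(f[\tau,p,i],1)$ and $\beta=(f[\tau',p',i'],1)$, for each formula \eqref{step};
\item[(G2)] on $P_1$, $\alpha=(f[*],1)$ and $\beta=(f[c'*],1)$, for each $c'\in\cA'$;
\item[(G3)] on $P_0$, $\alpha=(f[\tau_1^c],f'[\tau_2^c])$ and $\beta=(f[c\tau_3^c],f'[\tau_4^c])$, for each $c\in\cA\cup\{1\}$.
\end{enumerate}

Let $\Gamma$ be Houghton's group of the permutations of $X=\N\times\{1,2,3\}$ that are eventually translations on each of the three rays. It contains the finitely supported permutations and is finitely presented \cite{Bro}. The pointwise stabilizer of a finite set is isomorphic to $\Gamma$, as one sees by renumbering the remaining points. A permutational wreath product of finitely presented groups is finitely presented if the point stabilizers are finitely generated and there are finitely many orbits on pairs \cite[Theorem 1.1]{Cor}. Hence
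$$W=P^{(X)}\rtimes\Gamma$$
is finitely presented. We call the points of $X$ \emph{registers}, and number three of them $1,2,3$. We identify $P\times P$ with the subgroup supported in the first two.

The group $G$ is obtained from $W$ by adding, for each gate, a generator $\zeta$ subject to the following relations:
\begin{itemize}
\item $\zeta^{-1}\alpha(g)\zeta=\beta(g)$ for all $g$ in the domain of the gate;
\item $\zeta$ commutes with the copy of $P$ in register $3$, and with the pointwise stabilizer in $\Gamma$ of registers $1$ and $2$.
\end{itemize}
All the subgroups involved are finitely generated, so $G$ is finitely presented. The relations imply that $\zeta$ commutes with the copy of $P$ in every register other than the first two.

From now on we fix a computable $\nu$ and the number $e$ of an algorithm given by Lemma \ref{words}. We let $a,b\in G$ be $a_e,b_e$, placed in register $1$.

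\subsection{Proof of (F1)}

Suppose that two registers of an element of $P^{(X)}$ contain $u\langle t_1\rangle$ and $\langle t_2\rangle$, where $u$ is a word over $\cA$. Suppose that $(t_1,t_2)\to(c\,t_3,t_4)$ is the $h$-th rule with output $c$. Move these two registers to positions $1,2$ by an element of $\Gamma$. Conjugations by gate generators and their inverses then perform the changes
\begin{align*}
(u\langle t_1\rangle,\langle t_2\rangle)
&\ \overset{\rm G2}\longrightarrow\ (u\langle t_1\rangle,u'\langle t_2\rangle)
\ \overset{\rm G1}\longrightarrow\ (u\tau_1^cx^{2^h}r,\ u'\tau_2^cx^{2^h}r)\\
&\ \overset{\rm G3}\longrightarrow\ (uc\,\tau_3^cx^{2^h}r,\ u'\tau_4^cx^{2^h}r)
\ \overset{\rm G1,\,G2}\longrightarrow\ (uc\langle t_3\rangle,\langle t_4\rangle),
\end{align*}
and leave the other registers alone. So applying a rule preserves the conjugacy class in $G$.

Fix $l$ and let $w=w_{e,l}$. Using fewer than $2^k$ copies of $O$, the first rules turn $2^{k-J}$ copies of $C_0$ into $2^k$ copies of $B_{[0,2^k)}$. The second rules turn these into one copy of each $B_{[j,j+1)}$. Together with one $A_0$, the third rules then produce one register containing $w\langle O\rangle$, and $2^k$ copies of $O$.

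Let $\sigma_0\in P^{(X)}$ contain, in separate registers, $2^J$ copies of $\langle A_0\rangle$, $2^k$ copies of $\langle C_0\rangle$ and $2^k$ copies of $\langle O\rangle$. Repeating the procedure $2^J$ times, we find $g\in G$ such that $\sigma_1=g^{-1}\sigma_0g$ has $2^J$ entries $w\langle O\rangle$, and all its other non-trivial entries are $\langle O\rangle$. Each of $\sigma_0,\sigma_1$ involves at most $3\cdot2^k$ tokens. By \eqref{J}, each of these tokens has word length at most $2^{J+1}/l$.

For every integer $T\geq1$ we have $\sigma_1^T\,g^{-1}\sigma_0^{-T}g=1$. Write each power as a product over the registers, each factor being a conjugate of a $T$-th power in register $1$ by a fixed element of $\Gamma$. Regard the copies of $w$ as positive words in $a,b$. This is a relation with
$$n=T\,2^{J+k-e},\qquad m\leq 12\,T\,2^{J+k}/l+O(1),$$
where $O(1)$ does not depend on $T$. Letting $T\to\infty$ and then $l\to\infty$ proves (F1).

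\subsection{Proof of (F2)}

Subtracting $\nu(d)|u|$ from $d(u)$ multiplies $\|d\|$ by at most $3$. We may therefore assume that $\nu(d)=0$ and $\|d\|\leq1$. None of the constants below depends on $d$.

The \emph{defect} of a real function $q$ on a group is $\sup|q(gh)-q(g)-q(h)|$. Consider a function on the reduced paths of a graph that changes sign under inversion. If it is additive up to $\kappa$ on concatenations without cancellation, then its defect on the fundamental group is at most $3\kappa$. To see this, write $g=g_1y$ and $h=y^{-1}h_1$ with $g_1h_1$ reduced.

\medskip
\noindent\emph{Step 1: values of symbols and tokens.}
Let $\F$ be the free group on $\cA$. For a reduced word $g$, let $q_+(g)$ be the sum of the values of $d$ on the maximal subwords of $g$ that are positive words in $a_e,b_e$. Put $q(g)=q_+(g)-q_+(g^{-1})$. Cutting a reduced word splits at most one such subword and destroys at most one codeword. So we may take $\kappa=3$, and $q$ has defect at most $9$. Moreover,
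\begin{equation}\label{small}
|q(w_{e,l})|\leq2^{k-J},\qquad q(w_{e',l})=0\quad\text{for }e'\neq e.
\end{equation}
On $\F\times\R$ put $\hat q(g,s)=q(g)+s$. This function has the same defect.

To the symbols that occur in the rules, for all algorithms, we assign the following values in $\F\times\R$:
\begin{gather*}
v(A_j)=\big(w^{(j)},-q(w^{(j)})\big),\qquad v(C_j)=\big(1,2^{J-j-k}q(w)\big),\\
v(B_{[i,j)})=\Big(1,\frac{q(w^{(i)})-q(w^{(j)})}{j-i}\Big).
\end{gather*}
The value of $O$, and of the symbols that occur in no rule, is the identity. This agrees with our conventions for $A_{2^k}$ and $C_J$. Removing the first letter of a word changes $q$ by at most $3$. Together with \eqref{small}, this gives $|\hat q(v(t))|\leq3$ for all $t$. By inspection, every rule satisfies $v(t_1)v(t_2)=c\,v(t_3)v(t_4)$, and $v(t_2),v(t_4)$ lie in the central factor $\R$.

We define the value $v(\tau,N)$ of a token by running the machine from $(\tau,N)$. If it halts at a non-zero integer in which the exponent of $2$ is $\#t$, the value is $v(t)$. If it never halts and $\tau$ belongs to the program starting at $\tau_1^c$, the value is $(c,0)$. In all other cases it is the identity. Then $v$ is invariant under the steps \eqref{step}, and $|\hat q\circ v|\leq3$. For every integer $N$, admissible or not,
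\begin{equation}\label{balance}
v(\tau_1^c,N)\,v(\tau_2^c,N)=c\,v(\tau_3^c,N)\,v(\tau_4^c,N),
\end{equation}
and the last factor on each side is central.

\medskip
\noindent\emph{Step 2: a conserved quantity.}
For a reduced path $g$ in the graph of $P$, let $\rho(g)\in\F\times\R$ be the ordered product of the values of its complete blocks. A letter of $\cA$ is its own value, a token has the value just defined, and their inverses have the inverse values. All other blocks have trivial value. Put $Q=\hat q\circ\rho$.

If $gh$ is reduced, then $\rho(gh)=\rho(g)\xi\rho(h)$, where $\xi$ is trivial or the value of one block. Hence $Q$ is additive up to $2\cdot9+3$ on such products, and its defect on $P$ is at most $D=63$.

For every gate, and every $g$ in its domain,
\begin{equation}\label{cons}
Q(\alpha_1(g))+Q(\alpha_2(g))=Q(\beta_1(g))+Q(\beta_2(g)).
\end{equation}
Indeed, by \eqref{blocks} and the remark following it, $\rho(f[c\tau,p,i](g))$ can be computed block by block from $g$. A block $zx^Nr$ contributes $\rho(c)\,v(\tau,pN+i)$, while the blocks $zx^Nz^{-1}$ and $r^{-1}x^Nr$ contribute nothing. For (G1) and (G2) this gives $\rho\alpha_1=\rho\beta_1$. For (G3), the elements $\rho\alpha_2(g)$ and $\rho\beta_2(g)$ lie in $\R$, and \eqref{balance} gives $\rho\alpha_1(g)\,\rho\alpha_2(g)=\rho\beta_1(g)\,\rho\beta_2(g)$. Applying $\hat q$ proves \eqref{cons}.

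\medskip
\noindent\emph{Step 3: an action of $G$.}
Let $Y$ be the set of families $y=(g_\xi,k_\xi)_{\xi\in X}$ in $P\times\Z$ that are equal to $(1,0)$ in all but finitely many registers. Put
$$U(y)=\sum_{\xi\in X}\big(Q(g_\xi)+k_\xi\big).$$
The group $W$ acts on $Y$ from the right, multiplying the $g_\xi$ and permuting the registers. Elements of $\Gamma$ preserve $U$. An element $g\in P$, placed in one register, changes $U$ by $Q(g)$ up to an error $D$.

Fix a gate. Its domain acts freely on $(P\times\Z)^2$ in two ways, through $\alpha$ and through $\beta$. For each action, choose orbit representatives by letting $(g_1,g_2)$ run over a transversal and $(k_1,k_2)$ over $\Z^2$. For every integer $s$, a countable infinity of these representatives satisfy $s\leq U<s+1$. So we can match the two sets of representatives bijectively, changing $U$ by at most $1$.

Extend the matching to a permutation $\zeta$ of $(P\times\Z)^2$ by $(y\,\alpha(g))\zeta=(y\zeta)\,\beta(g)$. By \eqref{cons}, it changes $U$ by at most $1+4D$ at every point. Let it act on $Y$ through the first two registers. All the defining relations of $G$ then hold.

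Thus $G$ acts on $Y$, and each generator changes $U$ by a bounded amount. A positive word $u$ in $a,b$ changes $U$ by $d(u)$ up to an error $D$. Following a point of $Y$ along a relation brings it back to itself, so $|\sum d(u_i)|$ is at most a constant times $m+1$. This proves (F2), and Proposition \ref{force}.\qed

\section{From the group to the Hamiltonian}\label{ham}

Every finitely presented group is the fundamental group of a closed manifold of any given dimension at least four. Theorem A is therefore a consequence of Proposition \ref{force} and the following statement, which we prove in this section.

\begin{Prop}\label{transfer}
Let $M$ be closed, with $\dim M\geq3$. If some pair $a,b\in\pi_1(M,x_0)$ forces $\nu$, then the conclusion of Theorem A holds for $\nu$.
\end{Prop}

\subsection{The Hamiltonian}

Let $S$ contain $1,a,b$. Represent $a,b$ by an embedded wedge $R$ of two circles based at $x_0$, smooth away from $x_0$ and straight in a chart around it. Choose a metric $g_0$ for which both circles have length $1$, and which is a flat product on a small box with coordinates $(s,y)$ around the middle of each circle. In these two boxes let $\theta=\chi(y)\beta(s)\,ds$, where $\chi,\beta\geq0$ are bump functions, $\chi=1$ near $0$ and $\int\beta=1$. Elsewhere let $\theta=0$. Complete $R$ to a track $(R,V,\pi)$ so thin that $\theta$ is closed on $V$. The integral of $\theta$ over a loop in $V$ is its \emph{degree}, that is, its exponent sum in the free group $\pi_1(V)$.

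We fix some constants that depend only on these choices. Let $K\geq1+\max|\theta|_{g_0}$ be such that $\pi$ multiplies $g_0$-lengths by at most $K$. Let $\varepsilon_0$ be the distance from $R$ to $M\setminus V$. Let $C_2$ be such that, for $\ell\geq\varepsilon_0$, every based loop of $g_0$-length at most $\ell+2$ represents a non-empty product of at most $C_2\ell$ elements of $S$. Put
$$\Lambda=\max\{6K^2,\ 2(C_2+1+8K/\varepsilon_0)\},\qquad C_1=30K\Lambda.$$
Finally, choose $\delta>0$ with $\delta<\varepsilon_0/2$ and $(C_0+1)C_1\delta<1/4$.

Let $V_\delta$ be the closed $\delta$-neighbourhood of $R$ for $g_0$. Choose a smooth function $\lambda$ such that
$$|\theta|_{g_0}<\lambda\leq\Lambda\ \text{ on }M,\qquad\lambda=|\theta|_{g_0}+\delta\ \text{ on }R,\qquad\lambda=\Lambda\ \text{ off }V_\delta.$$
Let $|\cdot|$ be the norm of the metric $\lambda^2g_0$, and let $H_0=\frac12|p+\theta|^2$. In this metric $|\theta|<1$, and both circles have length $1+\delta$.

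Let $H$ be as in Theorem A. Then $e_0<\delta$. For $\delta<k<1-\delta$, convexity gives $\{H_0\leq k-\delta\}\subset\{H\leq k\}\subset\{H_0\leq k+\delta\}$, whence
$$\sqrt{2(k-\delta)}\,|v|\leq F_k(x,v)+\theta(v)\leq\sqrt{2(k+\delta)}\,|v|.$$
For $k=\frac12+\delta$ we get $F_k\geq0$. For $k=\frac12-2\delta$ both circles have negative $F_k$-integral, so (F1) provides a contractible loop with negative integral. By \eqref{crit}, $c=c_u(H)$ lies between these two values. In particular $c>e_0$, and $F=F_c$ satisfies
\begin{equation}\label{F}
(1-6\delta)|v|\leq F(x,v)+\theta(v)\leq(1+6\delta)|v|.
\end{equation}
From now on lengths refer to $g_0$. Per unit length we have
\begin{equation}\label{bounds}
|F|\leq3\Lambda\ \text{ on }M,\qquad|F|\leq3K\ \text{ on }R,\qquad F\geq\Lambda/2\ \text{ off }V_\delta.
\end{equation}

\subsection{The action of contractible loops}

For $w\in\pi_1(V,x_0)$, let $d(w)$ be the infimum of $\int_\gamma F$ over the based loops in $V$ of class $w$. By \eqref{F}, $F\geq-\theta$ and $F\geq-6\delta\,\theta$. It follows that $d$ is finite and that
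$$d(1)=0,\qquad d(a^{-1}),\,d(b^{-1})\geq1,\qquad|d(a)|,\,|d(b)|\leq8\delta.$$

\begin{Lem}\label{cut}
Let $\gamma$ be a based loop in $V$. Mark $j$ times at which $\pi\circ\gamma$ is within $\delta$ of $x_0$ in $R$. They cut $\pi\circ\gamma$ into pieces, which determine classes $w_0,\dots,w_j$. Then
$$\int_\gamma F\geq\sum_i d(w_i)-C_1\delta j.$$
\end{Lem}

\begin{proof}
A point $y\in V_\delta$ can be joined to $\pi(y)$ by a path in $V_\delta$ of length at most $(1+K)\delta$ whose projection is null-homotopic: follow a shortest path to $R$, and then its projection backwards.

Consider each maximal open arc of $\gamma$ outside $V_\delta$ that contains a marked time. Replace it by its projection, attached at both ends by such paths. Since $3K^2\leq\Lambda/2$, \eqref{bounds} shows that the projection has no larger integral than the arc. After this change all the marked points lie in $V_\delta$. At each of them insert a round trip to $x_0$, of length at most $2(2+K)\delta$.

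The result is a concatenation of based loops of classes $w_0,\dots,w_j$. The integral has increased by at most $3\Lambda(6+4K)\delta\leq C_1\delta$ for each marked time.
\end{proof}

If $u,v$ are positive, a path in $\widetilde R$ from $1$ to $uv$ passes through the vertex $u$. Lemma \ref{cut} therefore gives $d(u)+d(v)-C_1\delta\leq d(uv)\leq d(u)+d(v)$. So $d$ is almost additive on positive words, with
\begin{equation}\label{norm}
\|d\|\leq C_1\delta.
\end{equation}
Every relation is represented by a contractible loop whose integral is at most $\sum d(u_i)+O(m+1)$. By (F2) this equals $n\,\nu(d)+O(m+1)$, and by \eqref{crit} it is non-negative. Hence (F1) implies
\begin{equation}\label{sign}
\nu(d)\geq0.
\end{equation}

Conversely, we now attach a relation to any contractible loop $\gamma$ based at $x_0$. An \emph{excursion} is a maximal open arc of $\gamma$ outside $V_\delta$ that leaves $V$. Let $\ell$ be the total length of the excursions. There are at most $\ell/\varepsilon_0$ of them. Join each endpoint of an excursion to $x_0$ by going to $R$ and then along $R$. These paths have length at most $1$, and in either direction $|\int F|\leq4K$ on them. They decompose $\gamma$ into based loops, which alternately lie in $V$ and contain one excursion.

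The loops that contain excursions can be written with at most $C_2\ell$ generators in all. For each of the other loops, lift its projection to $\widetilde R$ and list the closed $\delta$-balls around vertices that it visits, omitting immediate repetitions. Consecutive balls are adjacent, so the list spells a word in $a^{\pm1},b^{\pm1}$. We say that these letters are \emph{$\delta$-read}. Treat the inverse letters, $j$ in all, as elements of $S$. This gives a relation of cost $m\leq j+C_2\ell$.

\begin{Lem}\label{key}
For every contractible based loop $\gamma$,
$$\int_\gamma F\geq\frac m4+\ell-1.$$
\end{Lem}

\begin{proof}
Apply Lemma \ref{cut} to the loops in $V$, cutting before and after each inverse letter. Using \eqref{bounds} on the excursions, we get
$$
\int_\gamma F\ \geq\ \sum d(u_i)+(1-2C_1\delta)j+\frac\Lambda2\ell-\frac{8K}{\varepsilon_0}\ell\ \geq\ \sum d(u_i)+\frac m2+\ell.
$$
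By (F2), \eqref{norm} and \eqref{sign}, $\sum d(u_i)\geq-C_0C_1\delta(m+1)\geq-(m+1)/4$.
\end{proof}

\subsection{The minimizing measures}

\begin{proof}[Proof of Proposition \ref{transfer}]
Let $\mu$ be minimizing with zero homotopy, and let $\gamma_j$, $\mathbb P_j$, $\mathbb P$ be given by Proposition \ref{paths}. In particular $\mu$ is invariant. Base $\gamma_j$ at $x_0$ by adding a round trip of bounded length, and consider its relation. Lemma \ref{key} gives $m_j+\ell_j=o(T_j)$.

Fix $\tau>0$. Call a window $[s,s+\tau]\subset(0,T_j)$ \emph{good} if it meets no excursion and no inverse letter is $\delta$-read during it. The speed is bounded below on $\Sigma$, so the windows are good outside a set of values of $s$ of measure $o(T_j)$. Hence the restriction of $\mathbb P_j$ to the good windows still converges to $\mathbb P$, as a measure on paths of duration $\tau$.

Good windows lie in the closed set $V$, so almost every orbit stays in $V$. Now consider the paths in $V$ whose lifted projection comes within distance less than $\delta$ of a vertex, and later within distance less than $\delta$ of a vertex of smaller degree. They form a relatively open set which contains no good window. So almost no orbit reads an inverse letter.

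Suppose that an orbit in $V$ reads only finitely many letters in the future or in the past. Then the lift of that half-orbit to $\widetilde V$ is bounded. Its lift to $\widetilde M$ is then bounded too, and so are the integrals of $\theta$ over its arcs. By \eqref{F} its action grows linearly, so it is not semistatic. Thus almost every orbit reads a bi-infinite positive word. The times between readings are bounded below, so $\mu_Z$ is a finite non-zero measure.

It remains to identify $\iota_*\mu_Z$. Fix a non-empty positive word $v$, and let $\#_v(u)$ be the number of occurrences of $v$ in $u$. For a path $\sigma$ in $V$, let $\psi(\sigma)$ be the number of occurrences of $v$ along the geodesic of $\widetilde R$ that joins the ends of its lifted projection. The local oscillation of $\psi$ is bounded independently of $\tau$. On good windows, and on typical orbits, $\psi$ differs from the number of occurrences of $v$ completed during the window by a quantity bounded independently of $\tau$. Here letters are $\delta$-read in the first case and read in the second. Integrating $\psi$ and using weak convergence, we obtain
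$$\limsup_{j\to\infty}\Big|\frac\tau{T_j}\sum_i\#_v(u_i)-\tau\,\mu_Z(\iota^{-1}[v])\Big|\leq C_v,$$
where the $u_i$ belong to the relation of $\gamma_j$, and $C_v$ does not depend on $\tau$.

Divide by $\tau$ and let $\tau\to\infty$. The function $\#_v$ is almost additive with mean $\nu[v]$, so (F2) gives
$$\mu_Z(\iota^{-1}[v])=\lim_{j\to\infty}\frac{n_j}{T_j}\,\nu[v].$$
Adding the cases $v=a$ and $v=b$ shows that $n_j/T_j\to\mu_Z(Z)$. Therefore $\iota_*\mu_Z=\mu_Z(Z)\,\nu$.
\end{proof}

This completes the proof of Theorem A.

\begin{Rem}
A pair that forces $\nu$ in $G$ also forces it in any finitely generated group that retracts onto $G$. So Theorem A holds as well for the connected sum of $M$ with any closed manifold of the same dimension.
\end{Rem}

\section{Some examples}\label{examples}

In this section we prove Corollary B. Let $\mu$ be coded by $\nu$. Abramov's formula gives $h(\mu)\geq\mu_Z(Z)\,h(\nu)$. A periodic orbit has a periodic itinerary, and there are only countably many of those. So if $\nu$ has positive entropy and no atoms, then item (1) holds on the open set given by Theorem A.

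\subsection{Example with infinite Peierls barrier}

Let $\nu[u]=2^{-|u|}$. Item (1) holds, and we prove item (2).

Consider a relation of cost $m$ and length $n\geq1$, and put $s=\lceil\log_2n\rceil+2$. At most $n$ different words of length $s$ occur in the $u_i$. Let $d'$ count the occurrences of these words. Then
$$\|d'\|\leq s,\qquad\nu(d')\leq\tfrac14,\qquad\sum d'(u_i)\geq n-s(m+1).$$
By (F2),
\begin{equation}\label{log}
n\leq2(C_0+1)(m+1)\big(\lceil\log_2n\rceil+2\big).
\end{equation}

Now let $\gamma$ be a contractible loop based at $x_0$, with duration $T$ and $A_{L+c}(\gamma)\leq A$. Lemma \ref{key} bounds $m$ and $\ell$ in terms of $A$. Then \eqref{log} bounds $n$, and hence also $\int_\gamma\theta\leq n+O(\ell)$. Fenchel's inequality at $p=-\theta$ gives
$$L(x,v)+c\geq-\theta(v)+c-\delta\geq-\theta(v)+\tfrac14.$$
So $T\leq4(A+\int_\gamma\theta)$ is bounded in terms of $A$. This means that $h_{\widetilde H}(\tilde x_0,\tilde x_0)=+\infty$. The barrier is either finite everywhere or infinite everywhere \cite[Section 4.1]{PS}, and item (2) follows.

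\subsection{Example with a continuum of ergodic components}

Let $\nu$ be the average, over $p\in[0,1]$, of the Bernoulli measures with weights $(p,1-p)$. A word with $i$ letters $a$ and $j$ letters $b$ has mass $i!\,j!/(i+j+1)!$, so $\nu$ is computable. It has positive entropy and no atoms. If $\mu$ is coded by $\nu$, the frequency of $a$ in the itinerary is a flow-invariant function whose level sets have $\mu$-measure zero. Hence the ergodic decomposition of $\mu$ has no atoms. This completes the proof of Corollary B.

\end{document}
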